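\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\Ub}{U^{\mathrm{bat}}_N}
\newcommand{\Us}{U^{\mathrm{seq}}_N}

\title{Asymptotically optimal batch and sequential designs\\ for nonlinear Bayesian inverse problems}
\author{Claude}
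\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal expected information gain, and the designs that attain it, in a class of nonlinear infinite-dimensional Bayesian inverse problems as the number $N$ of point sensors grows. The class includes recovery of the log-conductivity in Darcy's equation under a Mat\'ern prior of any smoothness. For batch designs and for sequential policies, the optimal gain is an explicit constant times $N^\theta$, up to an error smaller by a power of $N$. Optimal sensor locations converge at a polynomial rate to an explicit density, which for Darcy flow is determined by the pressure gradient. There, sequential design beats batch design by an explicit factor strictly larger than one. Looking ahead brings nothing at leading order: the myopic policy is asymptotically optimal among all policies, and greedy selection is asymptotically optimal among batch designs. The proofs rest on a stability estimate, uniform over policies, for surrogates that depend on the unknown parameter.
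\end{abstract}

\section{Introduction}

Where should sensors be placed in order to learn an unknown coefficient of a partial differential equation? Bayesian optimal experimental design (OED) answers by maximizing the expected information gain (EIG), that is, the mutual information between the unknown and the data \citep{CV95,HJM24}. A standard test case comes from groundwater flow. The log-conductivity $X$ has a Gaussian prior, the pressure $u$ solves
\begin{equation}\label{eq:intro}
-\nabla\cdot(e^X\nabla u)=f,
\end{equation}
and $u$ is measured with noise at $N$ points of our choice \citep{APSG16,WCG23}. The points may be fixed in advance, which gives a \emph{batch design}. They may also be chosen one at a time in the light of the data, which gives a \emph{sequential policy}.

The EIG of such a problem is a nested integral over a function space, and its optimization over policies is a dynamic program on the space of posteriors. In practice the problem is therefore simplified. The forward map is replaced by a surrogate, sensors are added greedily, and policies are taken to be myopic or are trained numerically \citep{HM16,Fos21}. One would like to know what these simplifications cost, and what the true optimum looks like.

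The first simplification was analysed by \citet{DHR23}, whose work is our starting point. They bound the error in the EIG, uniformly over designs, by the square root of the Kullback--Leibler divergence between the true and surrogate likelihoods. They deduce that optimal designs converge along subsequences, and they ask for rates. With $N$ sensors this divergence is typically $N$ times the squared error of the surrogate, so the bound asks more of the surrogate as $N$ grows. The recent computable bounds of \citet{DVZ26} need no surrogate, but their gap depends on how far the data are from Gaussian. For greedy selection, submodularity guarantees a fraction $1-1/e$ of the batch optimum \citep{NWF78,KG05}.

Sharper results are known in two simpler settings. With finitely many parameters, the EIG has the asymptotics of \citet{CB94}, and myopic policies are asymptotically optimal \citep{Pan05,Kuj16}. In linear Gaussian models the EIG is a log-determinant. Its growth follows from eigenvalue asymptotics \citep{Wid63,SKF08}, and sharp rates for its maximum are given by \citet{JAT26}. For linear problems there are also the classical limiting design densities of \citet{SY66} and a recent theory of A-optimal design measures \citep{MDH26}. In linear Gaussian models, however, adaptivity does not increase the EIG. For a nonlinear nonparametric problem such as \eqref{eq:intro}, we know of no earlier result that gives the leading term of the optimal EIG, the limit of the optimal designs, or the value of adaptivity.

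\subsection{Our contribution}

We determine all three. Let the sensors lie in a cube $\OO\subset\R^d$, and let the prior in \eqref{eq:intro} be Mat\'ern with smoothness $\nu>0$. Put $\theta=d/(2\nu+2+d)$ and $p=1/(1-\theta)$. We prove that the optimal batch and sequential gains satisfy
\[
\Ub\sim c_*\,\big\|\,\E|\nabla u|^{2\theta}\big\|_{L^p(\OO)}N^\theta,
\qquad
\Us\sim c_*\,\E\big\|\,|\nabla u|^{2\theta}\big\|_{L^p(\OO)}N^\theta,
\]
with an explicit constant $c_*$. The results hold for a general class of forward maps (Assumption \ref{ass}).

\begin{itemize}
\item We prove a non-asymptotic stability estimate for the EIG that holds for every sequential policy. The surrogate may depend on the unknown parameter, at a price equal to its entropy (Proposition \ref{prop:stab}).
\item Optimal batch designs converge at a polynomial rate to an explicit density, which for \eqref{eq:intro} is proportional to $(\E|\nabla u|^{2\theta})^p$. Greedy selection attains a fraction $1-o(1)$ of the optimum. To come within a given percentage of the optimum for large $N$, a surrogate needs only a fixed accuracy, independent of $N$ (Theorem \ref{thm:batch}).
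\item Optimal policies distribute their sensors according to an explicit random density, which for \eqref{eq:intro} is proportional to $|\nabla u|^{d/(\nu+1)}$. Both a two-stage policy and the myopic policy are asymptotically optimal (Theorem \ref{thm:seq}).
\item We verify the assumptions for the Darcy and Schr\"odinger problems in every dimension and for every $\nu>0$. In both, $\lim \Us/\Ub>1$ (Theorem \ref{thm:pde}).
\end{itemize}

The reason behind these results is that, at small scales, $u$ is a linear function of $X$ multiplied by a random amplitude. The amplitude and the large scales carry a negligible share of the information. Expansions of this kind go back to \citet{Bon81} and \citet{Gub04}. The idea of separating the amplitude from the driving Gaussian field is due to \citet{Der04}, who used it for the quantization of diffusions. We also use the familiar bound on mutual information by a countable mixture \citep{YB99}.

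\subsection{Structure of the paper}

Section \ref{sec:pre} fixes notation. Section \ref{sec:main} states and proves the general results. Section \ref{sec:pde} applies them to elliptic equations, and Section \ref{sec:con} discusses their scope.

\section{Preliminaries}\label{sec:pre}

\subsection{Information measures}

We write $I$ for mutual information, $\KL$ for the Kullback--Leibler divergence and $\Ent$ for the entropy of a discrete variable. Besides the chain rule and Pinsker's inequality, we use the following standard facts.
\begin{itemize}
\item[(I1)] If $\E_\QQ e^F\le1$ and $\KL(\PP\|\QQ)<\infty$, then $\E_\PP F^+<\infty$ and $\E_\PP F\le\KL(\PP\|\QQ)$.
\item[(I2)] If $Y$ has conditional density $q(y|W)$, then $I(W;Y)\le\E\log[q(Y|W)/\tilde q(Y)]$ for every probability density $\tilde q$.
\item[(I3)] If $Y_1,\dots,Y_n$ are independent given $X$, then $I(X;Y_1,\dots,Y_n)\le\sum_iI(X;Y_i)$.
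\item[(I4)] Entropy is subadditive. An integer-valued variable with first absolute moment at most $K$ has entropy at most $C\log(2+K)$.
\end{itemize}

\subsection{Gaussian fields}

Let $W$ be white noise on $\R^d$. Fix $a,\kappa>0$, $r\in\{0,1\}$ and $\beta>r+d/2$. Define
\begin{equation}\label{eq:V}
g=a(\kappa^2-\Delta)^{-\beta/2}W,\qquad V=\nabla^rg,\qquad \tau=\beta-r-\frac d2 .
\end{equation}
Thus $V$ is $g$ or its gradient. We have $g(z)=W(\varphi(z-\cdot))$, where the Bessel kernel $\varphi$ has Fourier transform $\hat\varphi(\xi)=a(\kappa^2+|\xi|^2)^{-\beta/2}$ and satisfies
\begin{equation}\label{eq:bessel}
|\nabla^j\varphi(x)|\le C_j|x|^{-d-j}e^{-\kappa|x|/2},\qquad x\ne0 .
\end{equation}
For non-integer $\tau'\in(0,\tau)$, the H\"older norm $\|V\|_{C^{\tau'}}$ on a bounded set has Gaussian tails. The same holds, uniformly, for Gaussian Fourier series on the unit torus whose independent coefficients have standard deviations at most $C|j|^{-\tau-d/2}$.

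\subsection{Batch and sequential designs}

Let $\OO=[0,1]^d$. The unknown $X$ is a function of $W$, and the state $u\in C(\OO)$ is a function of $X$. All maps are measurable. The data are
\[
Y_t=u(z_t)+\sigma\epsilon_t,\qquad t=1,\dots,N,
\]
where $\sigma>0$ is fixed and the $\epsilon_t$ are standard normal, independent of each other and of $W$.

A \emph{policy} $\pi$ chooses $z_t\in\OO$ as a function of $Y_{1:t-1}$ and of an independent random seed. Its EIG is $U(\pi)=I(X;Y_{1:N}\mid\text{seed})$, which equals $I(W;Y_{1:N}\mid\text{seed})$. We write $D=(z_1,\dots,z_N)$ for the resulting design, in which points may repeat, and $\mu_D$ for its empirical probability measure. A \emph{batch design} is a deterministic $D$. The suprema of $U$ over batch designs and over all policies are $\Ub$ and $\Us$.

A policy without seed is \emph{myopic} if, for every $t\ge0$,
\begin{equation}\label{eq:myopic}
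G_t(z_{t+1})\ge G_t(z)-\frac1{t+1}\qquad\text{for all }z\in\OO,
\end{equation}
where $G_t(z)$ is the EIG of one measurement at $z$ under the posterior given $Y_{1:t}$. A batch design is \emph{greedy} if \eqref{eq:myopic} holds with $G_t(z)=U(z_1,\dots,z_t,z)-U(z_1,\dots,z_t)$. Exact maximization is of course allowed.

Throughout, $C<\infty$ and $\delta>0$ depend only on the model and may change from line to line. They never depend on $N$ or on the policy. Norms $\|\cdot\|_p$ are taken over $\OO$, and $\mathcal W_1$ is the Wasserstein distance.

\section{Asymptotically optimal designs}\label{sec:main}

\subsection{General assumptions and main results}

For a cube $Q$ with centre $z_Q$, let $\dist_Q(v)$ be the distance in $L^\infty(Q)$ from $v$ to the polynomials of degree at most $k$.

\begin{assumption}\label{ass}
There are $\gamma\in(0,1)$, $k\in\mathbb N$, a random variable $M\ge1$ with all moments finite, and a field $b$ on $\OO$ with the properties below. The field $b$ is a function of $X$, has as many components as $V$, and is not almost surely identically zero.
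\begin{itemize}
\item[(A1)] For every cube $Q\subset\OO$ of side $h$, we have $\dist_Q\big(u-b(z_Q)\cdot V\big)\le Mh^{\tau+\gamma}$.
\item[(A2)] $\|u\|_\infty+\|b\|_{C^\gamma(\OO)}\le M$.
\item[(A3)] For every $n$ there are a batch design with $n$ sensors and an estimator $\hat b_n$, based on its data, with $\E\|\hat b_n-b\|_\infty^2\le Cn^{-\gamma}$.
\end{itemize}
\end{assumption}

\begin{remark}
The field $V$ has regularity $\tau$. So (A1) says that the roughest part of $u$ is $V$ multiplied by the amplitude $b$. Condition (A3) asks only for some polynomial rate. We assume neither that $X$ is identifiable nor that the posterior is close to Gaussian.
\end{remark}

Our main tool is the following estimate. It does not use Assumption \ref{ass}.

\begin{proposition}\label{prop:stab}
Let $\sigma=1$. For each $s$ in a countable set, let $v_s$ be a Gaussian field on $\OO$ that is an affine function of $W$. Let $K_s(D)$ be its covariance matrix on the design $D$. Let the index $S$ be any measurable function of $W$. For a policy $\pi$ without seed, suppose that
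\[
\Lambda=\frac12\,\E\log\det\big(I+K_S(D)\big),\qquad
\psi=\Ent(S)+\frac12\,\E\sum_{t=1}^N\big(u(z_t)-v_S(z_t)\big)^2
\]
are finite. Then
\[
|U(\pi)-\Lambda|\le4\sqrt{\psi\Lambda}+3\psi .
\]
\end{proposition}

The relative error is thus small whenever $\psi=o(\Lambda)$, even if $\psi\to\infty$.

To state the theorems, put
\begin{equation}\label{eq:const}
\theta=\frac d{2\tau+d},\qquad p=\frac1{1-\theta},\qquad
c_*=\Big(\frac a\sigma\Big)^{2\theta}\frac{\pi}{2d(2\pi)^d\sin(\pi\theta)}\int_{\mathbb S^{d-1}}|\omega_1|^{2r\theta}\dd\omega ,
\end{equation}
where $\dd\omega$ is surface measure (counting measure if $d=1$). Define the weights
\[
w=|b|^{2\theta},\qquad \bar w=\E w .
\]
For a bounded function $v\ge0$ on $\OO$, let $\rho[v]=v^p/\int v^p$. If $v=0$, let $\rho[v]$ be the uniform density.

Given $N$, let $L=N^{1/(2\tau+d)}$, so that
\begin{equation}\label{eq:L}
NL^{-2\tau}=L^d=N^\theta .
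\end{equation}
Let $\ell$ be the largest power of two not exceeding $L^{-1/4}$. Partition $\OO$ into cubes $Q$ of side $\ell$, called \emph{blocks}. For a probability density $\rho$ and $n\le N$, the \emph{grid design} $D(n,\rho)$ places in each block the centres of $m_Q^d$ equal subcubes, where $m_Q=\lfloor(n\int_Q\rho)^{1/d}\rfloor$. The remaining sensors, up to a total of $n$, are placed arbitrarily.

\begin{theorem}[Batch designs]\label{thm:batch}
Under Assumption \ref{ass} there are $C,\delta>0$ such that the following hold for all $N$.
\begin{itemize}
\item[(i)] $\big|\Ub-c_*\|\bar w\|_pN^\theta\big|\le CN^{\theta-\delta}$.
\item[(ii)] If $\zeta\ge0$ and $U(D)\ge\Ub-\zeta N^\theta$, then $\mathcal W_1(\mu_D,\rho[\bar w])^2\le C(\zeta+N^{-\delta})$.
\item[(iii)] For every bounded $\hat w\ge0$,
\[
U\big(D(N,\rho[\hat w])\big)\ge\Ub-2c_*\|\hat w-\bar w\|_pN^\theta-CN^{\theta-\delta}.
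\]
\item[(iv)] Every greedy design satisfies $U(D)\ge\Ub-CN^{\theta-\delta}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Sequential designs]\label{thm:seq}
Under Assumption \ref{ass} there are $C,\delta>0$ such that the following hold for all $N$.
\begin{itemize}
\item[(i)] $\big|\Us-c_*\,\E\|w\|_p\,N^\theta\big|\le CN^{\theta-\delta}$.
\item[(ii)] If $\zeta\ge0$ and $U(\pi)\ge\Us-\zeta N^\theta$, then $\E\big[\|w\|_p\,\mathcal W_1(\mu_D,\rho[w])^2\big]\le C(\zeta+N^{-\delta})$.
\item[(iii)] Consider the two-stage policy that computes $\hat w=|\hat b_{n_0}|^{2\theta}$ from $n_0=\lceil\sqrt N\rceil$ sensors and then uses $D(N-n_0,\rho[\hat w])$. It satisfies $U(\pi)\ge\Us-CN^{\theta-\delta}$.
\item[(iv)] Every myopic policy satisfies $U(\pi)\ge\Us-CN^{\theta-\delta}$.
\end{itemize}
In particular, $\Us/\Ub\to\E\|w\|_p/\|\E w\|_p$.
\end{theorem}

\begin{remark}
Part (iii) of Theorem \ref{thm:batch} is a stability result whose tolerance does not shrink with $N$. For instance, let $\hat w$ be the average of $w$ over $n$ prior samples. Then $\E\|\hat w-\bar w\|_p\le Cn^{-1/2}$, so the grid design has expected efficiency $1-O(n^{-1/2}+N^{-\delta})$. For Darcy flow this takes $n$ forward solves, with no posterior computation and no optimization.
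\end{remark}

\subsection{Proof of the main theorems}

Dividing $u$ and $a$ by $\sigma$, we assume $\sigma=1$. We also assume that $N$ is large, since bounded $N$ can be absorbed into $C$.

\subsubsection{Proof of Proposition \ref{prop:stab}}

Each $y\in\R^N$ determines a design $D(y)=(z_1,\dots,z_N)$. The likelihood is
\[
q(y|W)=(2\pi)^{-N/2}\exp\Big(-\frac12\sum_t(y_t-u(z_t))^2\Big).
\]
Define $q_s(y|W)$ in the same way with $v_s$ in place of $u$. For fixed $s$ and $y$, write
\[
K=K_s(D(y)),\qquad e=\big(y_t-\E[v_s](z_t)\big)_t,\qquad J_x=\tfrac12\log\det(I+xK),
\]
where $\E[v_s]$ is the mean function of $v_s$. For $x\ge0$ put
\[
\bar q_{s,x}(y)=(2\pi)^{-N/2}\exp\Big(-J_x-\frac12e^\top(I+xK)^{-1}e\Big).
\]
Although $K$ depends on $y$, this is a probability density. Indeed, it is the density of the data when the policy is run on the field $\E[v_s]+\sqrt x(v_s-\E[v_s])$. Write $\bar q_s=\bar q_{s,1}$ and
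\[
\iota=\log\frac{q_S(Y|W)}{\bar q_S(Y)} .
\]

Let $\PP$ be the law of $(W,S,Y)$. Let $\QQ$ be the law under which $W$ and $S$ keep their marginals but are independent, and $Y$ has conditional density $q_S(\cdot|W)$. The noise $\epsilon_t$ is independent of $(W,z_t)$, so
\begin{equation}\label{eq:KL}
\KL(\PP\|\QQ)=\Ent(S)+\E\log\frac{q(Y|W)}{q_S(Y|W)}=\psi .
\end{equation}

\emph{Step 1: $\E\iota$ is close to $\Lambda$.} Let $|\lambda|\le1/2$. For fixed $s$ and $y$, a Gaussian integration over $W$ gives
\[
\bar q_s(y)^{-\lambda}\,\E_W\big[q_s(y|W)^{1+\lambda}\big]=(2\pi)^{-N/2}\exp\Big(\lambda J_1-J_{1+\lambda}-\frac12e^\top A(K)e\Big),
\]
where
\[
A(x)=\frac{1+\lambda}{1+(1+\lambda)x}-\frac\lambda{1+x}=\frac{1+(1-\lambda^2)x}{(1+(1+\lambda)x)(1+x)} .
\]
Put $\chi=1+\lambda+2\lambda^2$. Then $1-\lambda^2+\chi\ge2+\lambda$ and $\chi(1-\lambda^2)\ge1+\lambda$. Comparing coefficients shows that $A(x)\ge1/(1+\chi x)$ for $x\ge0$. Moreover, $x\mapsto J_x$ is concave and increasing with $J_0=0$, so
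\[
J_\chi-J_{1+\lambda}\le2\lambda^2J'_{1/2}\le4\lambda^2J_1 .
\]
Therefore
\[
\bar q_s(y)^{-\lambda}\,\E_W\big[q_s(y|W)^{1+\lambda}\big]\le e^{(\lambda+4\lambda^2)J_1}\,\bar q_{s,\chi}(y).
\]
Divide by the exponential, integrate over $y$ and average over $s$. This gives
\[
\E_\QQ\exp\big(\lambda(\iota-J_1)-4\lambda^2J_1\big)\le1 .
\]
Apply (I1) and \eqref{eq:KL} with both signs of $\lambda$. It follows that $\iota$ is $\PP$-integrable and that $|\E\iota-\Lambda|\le4\lambda\Lambda+\psi/\lambda$ for $0<\lambda\le1/2$. Optimizing in $\lambda$ gives
\[
|\E\iota-\Lambda|\le4\sqrt{\psi\Lambda}+2\psi .
\]

\emph{Step 2: $U(\pi)$ is close to $\E\iota$.} Write $P_s=\PP(S=s)$. Apply (I2) with $\tilde q=\sum_sP_s\bar q_s\ge P_S\bar q_S$. By \eqref{eq:KL}, we get $U(\pi)\le\E\iota+\psi$.

For the reverse inequality, let $F(W,y)=\log[P_Sq_S(y|W)/\bar q_S(y)]$ with $S=S(W)$. For every $y$,
\[
\E_We^{F(W,y)}\le\sum_sP_s\,\frac{\E_Wq_s(y|W)}{\bar q_s(y)}=1 .
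\]
Apply (I1) to the law of $(W,Y)$ and the product of its marginals. This gives $U(\pi)\ge\E\iota-\Ent(S)$. Hence $|U(\pi)-\E\iota|\le\psi$, which completes the proof. \qed

\subsubsection{A surrogate of small entropy}

Put $\xi_j=2\pi j/\ell$ for $j\in\mathbb Z^d$. On each block $Q$ define
\[
g_Q(z)=\ell^{-d}\sum_{j\ne0}\hat\varphi(\xi_j)\,W\big(1_Q\,e^{i\xi_j\cdot(z-\cdot)}\big),\qquad V_Q=\nabla^rg_Q .
\]
These fields are real, $\ell$-periodic and stationary. Fields belonging to different blocks are independent.

\begin{lemma}\label{lem:sur}
There is a discrete function $S$ of $W$ that determines coefficients $b_Q$ and a piecewise polynomial $P$ with the following properties. The field $v_S$, equal to $P+b_Q\cdot V_Q$ on each block $Q$, satisfies
\[
\Ent(S)+N\,\E\|u-v_S\|_\infty^2\le CN^{\theta-\delta}.
\]
Moreover, $|b_Q-b(z)|\le CM\ell^\gamma$ for $z\in Q$.
\end{lemma}

\begin{proof}
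Let $b_Q$ be $b(z_Q)$ with its coordinates rounded to multiples of $1/N$. The last claim follows from (A2).

Fix $\eta\in(0,1/(8d)]$ with $\eta\tau<\gamma/4$. Then fix a non-integer $\tau'\in(0,\tau)$ so close to $\tau$ that
\begin{equation}\label{eq:exp}
(1-\eta)\tau'+\gamma/4>\tau,\qquad(1+\eta)\tau'>\tau .
\end{equation}
Note also that $(1-\eta)(\tau+\gamma)>\tau$. Increasing $k$ preserves (A1), so we assume $k\ge4(\tau+d+2)$.

Let $Q^\circ$ be the set of points of $Q$ at distance at least $\ell^2$ from $\partial Q$. Let $h_1$ and $h_2$ be the largest powers of two not exceeding $L^{-1+\eta}$ and $L^{-1-\eta}$. Tile each $Q^\circ$ by \emph{inner cells} of side $h_1$, and each $Q\setminus Q^\circ$ by \emph{outer cells} of side $h_2$. The outer cells have total volume at most $2d\ell$. So the number of cells is at most
\begin{equation}\label{eq:cells}
h_1^{-d}+2d\ell h_2^{-d}\le C\big(L^{d-d\eta}+L^{d-1/8}\big).
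\end{equation}

\emph{Two Gaussian bounds.} The field $\tilde V_Q(x)=\ell^{-\tau}V_Q(z_Q+\ell x)$ is a Fourier series on the unit torus whose coefficients have standard deviations at most $C|j|^{-\tau-d/2}$. Put
\[
M_1=\|V\|_{C^{\tau'}(\OO)}+\ell^{\tau-\tau'}\max_Q\|\tilde V_Q\|_{C^{\tau'}} .
\]
There are $\ell^{-d}$ blocks. Bounding the maximum by a sum, we see that each moment of $M_1$ of order at least $d/(\tau-\tau')$ is bounded uniformly in $N$. By Taylor's theorem, every cell $Q'\subset Q$ of side $h$ satisfies
\[
\dist_{Q'}(V)+\dist_{Q'}(V_Q)\le CM_1h^{\tau'} .
\]

Next, Poisson summation shows that for $z\in Q^\circ$,
\[
g(z)-g_Q(z)=W\big(1_{Q^c}\varphi(z-\cdot)\big)-W\Big(1_Q\sum_{n\ne0}\varphi(z-\cdot+\ell n)\Big)+\ell^{-d}\hat\varphi(0)W(1_Q).
\]
Every argument of $\varphi$ that occurs here has modulus at least $\ell^2$. By \eqref{eq:bessel}, the derivatives of $g-g_Q$ of order $j\ge1$ have standard deviation at most $C_j\ell^{-2(d+j)}$ on $Q^\circ$. We use the Sobolev inequality
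\[
\sup_{Q^\circ}|F|\le C\sum_{i=0}^d\ell^{i-d}\int_{Q^\circ}|\nabla^iF|
\]
and sum over the blocks. This shows that $M_2=\max_Q\sup_{Q^\circ}|\nabla^{k+1}(V-V_Q)|$ satisfies
\[
\|M_2\|_{L^4(\PP)}\le C\ell^{-2k-4d-4}\le CL^{k/2+d+1}.
\]
Since $h_1\le L^{-3/4}$, our choice of $k$ gives $h_1^{k+1}\|M_2\|_{L^4(\PP)}\le CL^{-\tau-1}$.

\emph{The remainder.} Let $e=u-b_Q\cdot V_Q$ on $Q$. On an inner cell $Q'$, write
\[
e=\big(u-b(z_{Q'})\cdot V\big)+\big(b(z_{Q'})-b_Q\big)\cdot V+b_Q\cdot(V-V_Q).
\]
Then (A1) and the bounds above give
\[
\dist_{Q'}(e)\le CM\big(h_1^{\tau+\gamma}+M_1\ell^\gamma h_1^{\tau'}+M_2h_1^{k+1}\big).
\]
On an outer cell, write $e=(u-b(z_{Q'})\cdot V)+b(z_{Q'})\cdot V-b_Q\cdot V_Q$. This gives
\[
\dist_{Q'}(e)\le CM\big(h_2^{\tau+\gamma}+M_1h_2^{\tau'}\big).
\]
By \eqref{eq:exp}, the maximum of $\dist_{Q'}(e)$ over all cells has $L^2(\PP)$ norm at most $CL^{-\tau-\delta}$.

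On each cell, rescaled to the unit cube, take the $L^2$ projection of $e$ onto the polynomials of degree at most $k$. This projection is bounded on $L^\infty$, so its error is at most $C\dist_{Q'}(e)$. Round its coefficients to multiples of $1/N$, and call the resulting piecewise polynomial $P$. Then $\E\|e-P\|_\infty^2\le CL^{-2\tau-2\delta}$, and \eqref{eq:L} gives the required bound on $N\E\|u-v_S\|_\infty^2$.

Let $S$ list all the $b_Q$ and all the rounded coefficients. Each entry is bounded by $CM(1+M_1)$, so it has entropy at most $C\log N$ by (I4). Now \eqref{eq:cells} and \eqref{eq:L} give $\Ent(S)\le CN^{\theta-\delta}$.
\end{proof}

\subsubsection{The log-determinant}

For the surrogate of Lemma \ref{lem:sur}, put $J(D)=\frac12\log\det(I+K_S(D))$. Let $H_D$ be the histogram of $D$. It equals $n_Q/\ell^d$ on a block containing $n_Q$ sensors. For $H\ge0$ define the random functional
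\[
F(H)=c_*\int_\OO w\,H^\theta .
\]

\begin{lemma}\label{lem:det}
Almost surely, the following hold for every design $D$ with $t\le N$ points, every $n\le N-t$ and every probability density $\rho$:
\begin{align}
J(D)&\le F(H_D)+CM^2N^{\theta-\delta},\label{eq:up}\\
J\big(D\cup D(n,\rho)\big)-J(D)&\ge F(H_D+n\rho)-F(H_D)-CM^2N^{\theta-\delta}.\label{eq:inc}
\end{align}
\end{lemma}

\begin{proof}
The blocks are independent, so $J=\sum_QJ_Q$, where $J_Q$ involves only the sensors in $Q$. For a fixed value of $b_Q$, the field $b_Q\cdot V_Q$ has covariance $\sum_{j\ne0}\lambda_je^{i\xi_j\cdot(z-z')}$, where
\[
\lambda_j=\frac{a^2|b_Q|^2|\omega\cdot\xi_j|^{2r}}{\ell^d(\kappa^2+|\xi_j|^2)^\beta}\le CM^2\ell^{2\tau}|j|^{-2\tau-d}.
\]
Here $\omega$ is a unit vector, parallel to $b_Q$ when $r=1$. Put $\Phi_Q(n)=\frac12\sum_{j\ne0}\log(1+n\lambda_j)$.

\emph{Step 1: upper bound on one block.} Restrict the frequencies to a finite symmetric set. Let $T$ be the matrix with entries $\sqrt{\lambda_j}\,e^{i\xi_j\cdot z}$, with one row for each sensor $z$ in $Q$. Then $\det(I+TT^*)=\det A$, where $A=I+T^*T$ has diagonal entries $A_{jj}=1+n_Q\lambda_j$. Hadamard's inequality and a passage to the limit give
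\begin{equation}\label{eq:had}
J_Q(D)\le\Phi_Q(n_Q).
\end{equation}

\emph{Step 2: increments on one block.} Add a regular grid of $n'=m^d\ge1$ points to $Q$. The increment of $J_Q$ is the information that the new data carry about the Fourier coefficients, given the old data. By the chain rule, it can only decrease if we also condition on the coefficients with $|j|_\infty\ge m/2$. So we may keep only the frequencies $0<|j|_\infty<m/2$.

These frequencies are distinct modulo $m$. Hence the grid adds the diagonal matrix $B=\operatorname{diag}(n'\lambda_j)$ to $A$. A positive definite matrix $G$ satisfies $(G^{-1})_{jj}\ge1/G_{jj}$, so
\[
\log\frac{\det(A+B)}{\det A}=\int_0^1\operatorname{tr}\big((A+xB)^{-1}B\big)\dd x\ge\sum_j\log\frac{A_{jj}+B_{jj}}{A_{jj}} .
\]
The omitted frequencies contribute at most
\[
n'\sum_{|j|_\infty\ge m/2}\lambda_j\le CM^2\ell^{2\tau}(n')^{\theta_0},\qquad \theta_0=\max(1-2\tau/d,0)<\theta,
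\]
to $\Phi_Q(n_Q+n')-\Phi_Q(n_Q)$. Now sum over the blocks, with $n'_Q=m_Q^d$. Jensen's inequality gives
\[
\sum_Q\ell^{2\tau}(n_Q')^{\theta_0}\le\ell^{2\tau-d+d\theta_0}N^{\theta_0}\le N^{\theta_0}.
\]
Further sensors can only increase $J$. Therefore
\begin{equation}\label{eq:inc2}
J\big(D\cup D(n,\rho)\big)-J(D)\ge\sum_Q\big[\Phi_Q(n_Q+n'_Q)-\Phi_Q(n_Q)\big]-CM^2N^{\theta_0}.
\end{equation}

\emph{Step 3: asymptotics of $\Phi_Q$.} We have $2\Phi_Q(n)=\sum_{j\ne0}\Psi(\alpha_j)^2$, where
\[
\Psi(x)=\sqrt{\log(1+Rx^2)},\qquad
\alpha_j=\frac{|\omega\cdot j|^r}{((\kappa\ell/2\pi)^2+|j|^2)^{\beta/2}},\qquad
R=\frac{na^2|b_Q|^2}{\ell^d}\Big(\frac\ell{2\pi}\Big)^{2\tau+d}.
\]
Put $\alpha(x)=|\omega\cdot x|^r|x|^{-\beta}$. Polar coordinates and the identity $\int_0^\infty\log(1+x^{-1/\theta})\dd x=\pi/\sin(\pi\theta)$ give
\[
\frac12\int_{\R^d}\Psi(\alpha(x))^2\dd x=c_*\,\ell^d|b_Q|^{2\theta}(n/\ell^d)^\theta\le CR^\theta .
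\]
On the unit cube centred at $j\ne0$ we have $|\alpha(x)-\alpha_j|\le C|j|^{r-\beta-1}$. The function $\Psi$ is increasing on $[0,\infty)$, and it is subadditive because $\Psi(x)/x$ decreases. Hence $|\Psi(\alpha(x))-\Psi(\alpha_j)|\le\Psi(C|j|^{r-\beta-1})$. The unit cube centred at $0$ contributes at most $C(1+\log(1+R))$ to the integral. The triangle inequality in $L^2(\R^d)$ therefore gives
\[
\Big|\sqrt{2\Phi_Q(n)}-\|\Psi\circ\alpha\|_{L^2}\Big|^2\le C(1+R)^{\theta'},\qquad\theta'=\frac d{2\tau+d+2}.
\]
With $\theta_1=(\theta+\theta')/2<\theta$, this implies
\[
\big|\Phi_Q(n)-c_*\ell^d|b_Q|^{2\theta}(n/\ell^d)^\theta\big|\le C(1+R)^{\theta_1}.
\]
Suppose that the numbers of sensors in the blocks sum to at most $N$. Then the average of $R$ over the blocks is at most $CM^2(L\ell)^{2\tau+d}$. By Jensen's inequality the errors sum to at most
\[
CM^2L^d(L\ell)^{-d(1-\theta_1/\theta)}\le CM^2N^{\theta-\delta}.
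\]

\emph{Step 4: passage to $F$.} Put $\tilde F(H)=c_*\sum_Q|b_Q|^{2\theta}\int_QH^\theta$. By Step 3, the sums of $\Phi_Q$ in \eqref{eq:had} and \eqref{eq:inc2} may be replaced by $\tilde F$ of the corresponding histograms. The inequality
\begin{equation}\label{eq:pow}
\big||x|^{2\theta}-|y|^{2\theta}\big|\le|x-y|^\theta(|x|+|y|)^\theta
\end{equation}
and Lemma \ref{lem:sur} give $|\tilde F(H)-F(H)|\le CM^2\ell^{\gamma\theta}N^\theta$ whenever $\int H\le N$. This proves \eqref{eq:up}.

Let $H'=n'_Q/\ell^d$ on $Q$, and let $\bar\rho$ be the average of $\rho$ on each block. Then
\[
\|n\bar\rho-H'\|_1\le d\sum_Q\Big(n\int_Q\rho\Big)^{1-1/d}\le d\,\ell^{-1}N^{1-1/d}\le CN^{1-3/(4d)} .
\]
It follows that $\tilde F(H_D+H')\ge\tilde F(H_D+n\bar\rho)-CM^2N^{\theta-\delta}$. Jensen's inequality on each block gives $\tilde F(H_D+n\bar\rho)\ge\tilde F(H_D+n\rho)$. This proves \eqref{eq:inc}.
\end{proof}

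By \eqref{eq:up}, $\E J(D)\le CN^\theta$ for every policy. Apply Proposition \ref{prop:stab} with the surrogate of Lemma \ref{lem:sur}, conditionally on the seed. We obtain
\begin{equation}\label{eq:UJ}
|U(\pi)-\E J(D)|\le CN^{\theta-\delta}\qquad\text{for every policy with at most $N$ sensors.}
\end{equation}

\subsubsection{The limiting problem}

\begin{lemma}\label{lem:lim}
Let $v,\hat v\ge0$ be bounded functions on $\OO$.
\begin{itemize}
\item[(a)] Every design $D$ with $N$ points satisfies
\[
\|v\|_p\,\mathcal W_1(\mu_D,\rho[v])^2\le C\Big(\|v\|_p-N^{-\theta}\int vH_D^\theta\Big)+C\ell^2\|v\|_p ,
\]
and the expression in parentheses is nonnegative.
\item[(b)] If $H\ge0$, $\int H=t$ and $n\ge0$, then
\[
\int v\big[(H+n\rho[\hat v])^\theta-H^\theta\big]\ge\|v\|_p\big[(t+n)^\theta-t^\theta\big]-2n^\theta\min\big(\|\hat v-v\|_p,\|v\|_p\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $v=\|v\|_p\,\rho[v]^{1-\theta}$. The weighted inequality of arithmetic and geometric means gives
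\[
x^{1-\theta}y^\theta\le(1-\theta)x+\theta y-\min(\theta,1-\theta)(\sqrt x-\sqrt y)^2 .
\]
Integrate this with $x=\rho[v]$ and $y=H_D/N$. Then use $\mathcal W_1(\mu_D,\rho[v])\le\sqrt d\,\big(\ell+\|\sqrt x-\sqrt y\|_2\big)$.

(b) The left-hand side is nonnegative and $(t+n)^\theta-t^\theta\le n^\theta$. So it suffices to prove the bound with $\|\hat v-v\|_p$ in place of the minimum. Put $\rho=\rho[\hat v]$ and $G=(H+n\rho)^\theta-H^\theta$. The function $\chi(x)=(x+n)^\theta-x^\theta$ is convex and decreasing. By Jensen's inequality,
\[
\int\hat vG=\|\hat v\|_p\int_{\{\rho>0\}}\chi(H/\rho)\,\rho\ge\|\hat v\|_p\,\chi(t).
\]
Since $0\le G\le(n\rho)^\theta$, H\"older's inequality gives $|\int(v-\hat v)G|\le n^\theta\|v-\hat v\|_p$. Finally, $\|\hat v\|_p\ge\|v\|_p-\|v-\hat v\|_p$ and $\chi(t)\le n^\theta$.
\end{proof}

\subsubsection{Proof of parts (i)--(iii) of Theorems \ref{thm:batch} and \ref{thm:seq}}

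By \eqref{eq:UJ} and \eqref{eq:up}, every policy satisfies
\begin{equation}\label{eq:master}
U(\pi)\le c_*\,\E\int wH_D^\theta+CN^{\theta-\delta}.
\end{equation}
For a batch design the expectation equals $\int\bar wH_D^\theta$. Lemma \ref{lem:lim}(a), with $v=\bar w$ and with $v=w$, gives the upper bounds in both parts (i).

For the batch lower bound, use \eqref{eq:inc} with $D$ empty and take expectations. Then \eqref{eq:UJ} and Lemma \ref{lem:lim}(b) with $v=\bar w$ give
\[
U\big(D(N,\rho[\hat w])\big)\ge c_*\big(\|\bar w\|_p-2\|\hat w-\bar w\|_p\big)N^\theta-CN^{\theta-\delta}.
\]
This proves parts (i) and (iii) of Theorem \ref{thm:batch}.

For the sequential lower bound, (A3) and \eqref{eq:pow} give
\begin{equation}\label{eq:pilot}
\E\big\||\hat b_{n_0}|^{2\theta}-w\big\|_p\le Cn_0^{-\gamma\theta/2}\qquad\text{for every }n_0\ge1 .
\end{equation}
Apply \eqref{eq:inc} with $D$ the first stage, and Lemma \ref{lem:lim}(b) with $v=w$. The full two-stage design then has
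\[
J\ge c_*\|w\|_p(N^\theta-n_0^\theta)-2c_*N^\theta\|\hat w-w\|_p-CM^2N^{\theta-\delta}.
\]
Take expectations and use \eqref{eq:UJ} and \eqref{eq:pilot}. This proves parts (i) and (iii) of Theorem \ref{thm:seq}.

Both parts (ii) now follow from parts (i), \eqref{eq:master} and Lemma \ref{lem:lim}(a), since $\|\bar w\|_p>0$. \qed

\subsubsection{Proof of part (iv) of Theorems \ref{thm:batch} and \ref{thm:seq}}

Consider a myopic policy. Let $U_t$ be its EIG after $t$ steps, and put $\Gamma_t=U_{t+1}-U_t+1/(t+1)$. Suppose that after $t$ steps we add $n$ sensors whose positions are functions of $Y_{1:t}$ and a seed. Let $Y'$ be their data. By (I3) under the posterior and by \eqref{eq:myopic},
\begin{equation}\label{eq:sub}
I(X;Y'\mid Y_{1:t},\text{seed})\le n\Gamma_t .
\end{equation}
We claim that, for $t\ge1$,
\begin{equation}\label{eq:claim}
\Gamma_t\ge\theta c_*\E\|w\|_p\,t^{\theta-1}-Ct^{\theta-1-\delta}.
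\end{equation}
Summing \eqref{eq:claim} over $t<N$ and using part (i) proves Theorem \ref{thm:seq}(iv). In proving the claim we may assume $\Gamma_t\le\theta c_*\E\|w\|_p\,t^{\theta-1}$, since otherwise there is nothing to show.

\emph{Step 1: the data already determine $w$ approximately.} Let $n_0=\lceil t^{(1-\theta)/2}\rceil$. Let $Y^\circ$ be fresh data from the design in (A3) with $n_0$ sensors. By \eqref{eq:sub},
\[
I(X;Y^\circ\mid Y_{1:t})\le n_0\Gamma_t\le Ct^{-(1-\theta)/2}.
\]
Instead of measuring $Y^\circ$, use a seed to draw $\tilde Y^\circ$ from the conditional law of $Y^\circ$ given $Y_{1:t}$. By Pinsker's inequality, the laws of $(X,Y^\circ)$ and $(X,\tilde Y^\circ)$ are within $Ct^{-(1-\theta)/4}$ in total variation.

Let $\hat w=|\hat b_{n_0}(\tilde Y^\circ)|^{2\theta}$. The loss $\min(\|\hat w-w\|_p,\|w\|_p)$ is bounded by $\|w\|_p$, which is a square-integrable function of $X$. So \eqref{eq:pilot} and the Cauchy--Schwarz inequality give
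\begin{equation}\label{eq:sim}
\E\min\big(\|\hat w-w\|_p,\|w\|_p\big)\le Cn_0^{-\gamma\theta/2}+Ct^{-(1-\theta)/8}\le Ct^{-\delta}.
\end{equation}

\emph{Step 2: comparison with a grid design.} Take the blocks and the surrogate for the budget $N=2t$. Let $1\le n\le t$. Consider the policy that makes the first $t$ myopic steps, producing a design $D$, and then adds $D(n,\rho[\hat w])$. Its EIG is $U_t+I(X;Y'\mid Y_{1:t},\text{seed})$.

Apply \eqref{eq:UJ} to this policy and to the myopic policy stopped at time $t$. Then use \eqref{eq:sub}, \eqref{eq:inc}, Lemma \ref{lem:lim}(b) and \eqref{eq:sim}. For some $\delta_0\in(0,\theta)$ independent of $n$,
\begin{align*}
n\Gamma_t&\ge\E\big[J\big(D\cup D(n,\rho[\hat w])\big)-J(D)\big]-Ct^{\theta-\delta}\\
&\ge c_*\E\|w\|_p\big[(t+n)^\theta-t^\theta\big]-Ct^{\theta-\delta_0}.
\end{align*}
Choose $n=\lceil t^{1-\delta_0/2}\rceil$ and use $(t+n)^\theta-t^\theta\ge\theta nt^{\theta-1}-n^2t^{\theta-2}$. This gives \eqref{eq:claim} with $\delta=\delta_0/2$.

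For a greedy batch design, \eqref{eq:sub} holds for any $n$ deterministic positions. Omit Step 1 and add $D(n,\rho[\bar w])$ in Step 2. Since $H_D$ is deterministic, we can take the expectation of \eqref{eq:inc} first and then use Lemma \ref{lem:lim}(b) with $v=\hat v=\bar w$. This gives \eqref{eq:claim} with $\|\bar w\|_p$ in place of $\E\|w\|_p$, and Theorem \ref{thm:batch}(iv) follows. \qed

\section{Elliptic inverse problems}\label{sec:pde}

Let $\Omega\subset\R^d$ be a bounded open set containing $\OO$. Let $u_0\in H^1(\Omega)$, and let $f\in L^2(\Omega)$ be smooth in a neighbourhood of $\OO$. The unknown is the restriction to $\Omega$ of the Mat\'ern field
\[
X=\bar X+a(\kappa^2-\Delta)^{-(\nu+d/2)/2}W,\qquad\nu>0,\quad\bar X\in C^\infty(\R^d).
\]
The state is the solution $u\in u_0+H_0^1(\Omega)$ of one of the equations
\begin{align}
-\nabla\cdot(e^X\nabla u)&=f&&\text{(Darcy)},\tag{D}\\
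-\Delta u+e^Xu&=f&&\text{(Schr\"odinger)}.\tag{S}
\end{align}
In \eqref{eq:V} we take $\beta=\nu+d/2+2$, so that $(\kappa^2-\Delta)g=X-\bar X$. We set
\[
r=1,\ \ \tau=\nu+1,\ \ b=\nabla u\quad\text{for (D)};\qquad
r=0,\ \ \tau=\nu+2,\ \ b=-e^Xu\quad\text{for (S)}.
\]

\begin{theorem}\label{thm:pde}
Consider (D) or (S), with any $d\ge1$ and $\nu>0$. Suppose that $b$ is not almost surely identically zero on $\OO$. Then Assumption \ref{ass} holds, and hence so do Theorems \ref{thm:batch} and \ref{thm:seq}. Moreover,
\[
\lim_{N\to\infty}\frac{\Us}{\Ub}=\frac{\E\|w\|_p}{\|\E w\|_p}>1 .
\]
\end{theorem}

\begin{proof}
Fix a non-integer $s\in(0,\nu)$ such that $s'=s+\min(s,1)>\nu$. In this proof $M$ stands for $C\exp(C\|X\|_{C^s}+C\|g\|_{C^{s+2}})$, with norms taken on a ball containing $\overline\Omega$ and with $C$ varying from line to line. By Fernique's theorem, $M$ has all moments.

\emph{Condition (A2).} The energy estimate gives $\|u\|_{H^1(\Omega)}\le M$. For (D), work on balls of radius a small multiple of $(1+\|X\|_{C^s})^{-1/\min(s,1)}$. After rescaling to the unit ball and subtracting its value at the centre, $X$ has $C^s$ norm at most $C$. The local boundedness and interior Schauder estimates \citep[Chapters 6 and 8]{GT01} then apply with constants independent of $X$. Scaling back gives $\|u\|_{C^{s+1}}\le M$ on a fixed neighbourhood of $\OO$.

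For (S), finitely many applications of the interior estimates for the Laplacian to $-\Delta u=f-e^Xu$ give $\|u\|_{C^{s+2}}\le M$ there. In both cases $\|b\|_{C^s}\le M$.

\emph{Condition (A1).} Fix $z_0\in\OO$. Put $b_0=b(z_0)$, $X_0=X(z_0)$, $y=X-X_0$ and $\chi(y)=(e^y-1)/y$. Let $e=u-b_0\cdot V$. Using $-\Delta g=X-\bar X-\kappa^2g$, we find
\begin{align*}
\text{for (D):}\quad-\Delta e&=\nabla\cdot\big[yZ+b_0(\bar X+\kappa^2g)\big]+e^{-X_0}f,&Z&=\chi(y)\nabla u-b_0,\\
\text{for (S):}\quad-\Delta e&=-yZ+f-e^{X_0}u-b_0(X_0-\bar X-\kappa^2g),&Z&=e^{X_0}\chi(y)u+b_0 .
\end{align*}
In both cases $y$ and $Z$ vanish at $z_0$ and have $C^s$ norm at most $M$. Let $T_y$ and $T_Z$ be their Taylor polynomials of degree $\lfloor s\rfloor$ at $z_0$. On a small ball $B_R$ of radius $R$ about $z_0$,
\[
|yZ-T_yT_Z|\le|y-T_y||Z|+|T_y||Z-T_Z|\le MR^{s'} .
\]
The other functions on the right-hand sides have $C^{s+2}$ norm at most $M$. Hence, on $B_R$,
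\[
-\Delta e=\nabla\cdot E_1+E_0+P_0,\qquad|E_0|+|E_1|\le MR^{s'},
\]
with $E_1=0$ for (S). Here $P_0$ is a polynomial of bounded degree with coefficients at most $M$.

Let $\Gamma$ be the fundamental solution of $-\Delta$, and put
\[
e_1=\Gamma*\big(\nabla\cdot(1_{B_R}E_1)+1_{B_R}E_0\big).
\]
We have $\int_{B_{2R}}|\nabla\Gamma|\le CR$ and $\int_{B_{2R}}|\Gamma|\le CR^2\log(1/R)$. So in both cases $|e_1|\le MR^{\tau+\gamma_1}$ on $B_R$, with $\gamma_1=(s'-\nu)/2$. Let $e_2$ be a polynomial of bounded degree, with coefficients at most $M$, that solves $-\Delta e_2=P_0$. Then $e-e_1-e_2$ is harmonic in $B_R$ and bounded by $M$.

Let $Q$ be a cube centred at $z_0$ with small side $h$, and take $R=h^{1-\eta}$. Expand the harmonic function to order $k\ge\deg e_2$. The interior derivative estimates give
\[
\dist_Q(e)\le M\big(h^{(1-\eta)(\tau+\gamma_1)}+h^{\eta(k+1)}\big).
\]
Choose $\eta$ small and then $k$ large, so that both exponents exceed $\tau$. This proves (A1) for small $h$. For $h$ bounded below it follows from $|e|\le M$.

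\emph{Condition (A3).} We have $b=\nabla u$ for (D) and $b=-f-\Delta u$ for (S). Take a regular grid of $m^d$ points in $\OO$ with $m\asymp n^{1/(4d+8)}$. Measure each point $\lfloor n/m^d\rfloor$ times and average. The largest error among the averages has second moment at most $Cm^{2d}/n$. Finite differences of order at most two, extended as piecewise constant functions, give
\[
\E\|\hat b_n-b\|_\infty^2\le Cm^{-2\min(s,1)}+Cm^{2d+4}/n .
\]
This proves (A3). We take for $\gamma$ the smallest of the exponents obtained.

\emph{The limit exceeds one.} Since $p>1$, equality in Minkowski's inequality $\|\E w\|_p\le\E\|w\|_p$ would force $w$ to be almost surely a multiple of $\bar w$. Then $|b|^2$ would lie almost surely in a fixed one-dimensional subspace $\mathcal L$ of $L^1(\OO)$.

The map $X\mapsto|b|^2$ is continuously differentiable from $C(\overline\Omega)$ to $L^1(\OO)$, and the prior has full support in $C(\overline\Omega)$. So all values and all directional derivatives of this map would lie in $\mathcal L$. Choose a smooth $X$ for which $b\not\equiv0$ on $\OO$. Differentiate in the direction
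\[
\dot X=\phi(z)\cos(\lambda\,\omega\cdot z),
\]
where $\phi$ is smooth and supported in the interior of $\OO$, $\omega$ is a unit vector and $\lambda\to\infty$.

For (D), the derivative $\dot u\in H_0^1(\Omega)$ solves $\nabla\cdot\big(e^X(\nabla\dot u+\dot X\nabla u)\big)=0$. Put $v=-\lambda^{-1}\phi\,(\omega\cdot\nabla u)\sin(\lambda\omega\cdot z)$. Then
\[
\nabla v+\dot X\nabla u=\phi\cos(\lambda\omega\cdot z)\big(\nabla u-(\omega\cdot\nabla u)\omega\big)+O(1/\lambda)
\]
uniformly. The leading term is orthogonal to $\omega$, so the divergence of $e^X$ times this field tends to zero in $H^{-1}(\Omega)$. Hence $\dot u-v\to0$ in $H^1$. The derivative of $|b|^2$ is therefore
\[
-2\phi\,(\omega\cdot\nabla u)^2\cos(\lambda\omega\cdot z)+o(1)\qquad\text{in }L^1(\OO).
\]
For (S), $-\Delta\dot u+e^X\dot u=-e^X\dot Xu\to0$ in $H^{-1}(\Omega)$. So the derivative of $|b|^2$ is $2\phi\,b^2\cos(\lambda\omega\cdot z)+o(1)$.

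Choose $\phi$ and $\omega$ so that the coefficient of the cosine is not identically zero. The derivatives then tend to zero weakly in $L^1(\OO)$ but not in norm. This is impossible in the one-dimensional space $\mathcal L$.
\end{proof}

\begin{example}
Take (D) with $d=2$ and prior covariance $a^2(\kappa^2-\Delta)^{-2}$, so that $\nu=1$. This is the whole-space form of a prior widely used in computations \citep{WCG23}. Here $\theta=1/3$, $p=3/2$ and
\[
c_*=\frac{\Gamma(5/6)}{4\sqrt{3\pi}\,\Gamma(4/3)}\Big(\frac a\sigma\Big)^{2/3},
\]
where $\Gamma$ is Euler's function. The optimal gains are
\[
\Ub\sim c_*\Big(\int_\OO\big(\E|\nabla u|^{2/3}\big)^{3/2}\Big)^{2/3}N^{1/3},\qquad
\Us\sim c_*\,\E\Big[\Big(\int_\OO|\nabla u|\Big)^{2/3}\Big]N^{1/3}.
\]
Optimal and greedy batch designs have limiting density proportional to $(\E|\nabla u|^{2/3})^{3/2}$. Optimal and myopic policies have limiting density proportional to $|\nabla u|$, the magnitude of the true pressure gradient.
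\end{example}

\section{Conclusion}\label{sec:con}

For nonlinear inverse problems whose roughest part is a modulated Gaussian field, we have solved the Bayesian sensor placement problem to leading order. The optimal values, the limiting designs and the gain from adaptivity are all determined by the local amplitude $b$. Greedy and myopic optimization lose nothing at this order. In the Darcy and Schr\"odinger problems, giving up adaptivity loses a fixed fraction of the information.

The results are asymptotic. The exponent $\delta$ given by the proofs is small, and we do not claim that it is sharp. Our rate of convergence for optimal designs concerns a growing number of sensors, whereas the question of \citet{DHR23} concerns an improving surrogate on a fixed design space. We have treated interior sensors and priors of finite smoothness. Severely ill-posed problems with boundary data, and utilities such as the posterior variance, would need further ideas.

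\end{document}
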